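\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\e}{\varepsilon}
\newcommand{\MG}{\mathcal{M}_d(G)}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Optimal Laplacian cut-offs under arbitrary radial Ricci bounds, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

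\begin{abstract}
We construct smooth approximations of the distance function $r$, with gradient bound arbitrarily close to $1$ and a two-sided Laplacian bound, on complete manifolds with $\Ric\geq-(d-1)G(r)$. Here $G$ is any nonnegative continuous function: no monotonicity, doubling or growth condition is imposed. When $G$ is regular at infinity, both sides of the estimate are asymptotic to the bound in the Laplacian comparison theorem, constant included. We determine, up to a dimensional factor, the best Laplacian bound for cut-offs between any two concentric balls, and we find a necessary and sufficient condition on $G$ for all such manifolds to carry a sequence of Laplacian cut-offs. We give applications to the Feller property, to $L^1$-positivity preservation and to nonlinear diffusion.
\end{abstract}

\section*{Introduction.}

To localize an equation whose solutions are merely integrable, one has to move the whole Laplacian onto a cut-off function. In $\R^d$ this costs little. The distance $r$ from the origin satisfies
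\[
|\nabla r|=1,\qquad |\Delta r|=\frac{d-1}{r},
\]
so a suitable function $\phi$ of $r$ passes from $1$ on $B_R$ to $0$ outside $B_{2R}$ with $|\nabla\phi|^2+|\Delta\phi|\leq CR^{-2}$. On a complete manifold with $\Ric\geq-(d-1)G(r)$ only half of this information survives. If $h''=Gh$, $h(0)=0$, $h'(0)=1$, then
\[
\Delta r\leq(d-1)\frac{h'(r)}{h(r)},
\]
but $r$ need not be smooth and $\Delta r$ need not be bounded below. One therefore looks for a smooth substitute of $r$ whose Laplacian is controlled from both sides.

For constant $G$ such a substitute was found by Schoen and Yau \cite[Chapter I, Theorem 4.2]{SY}. Local cut-offs are due to Cheeger and Colding \cite[Theorem 6.33]{CC}, and G\"uneysu \cite{Gu} obtained sequences of Laplacian cut-offs when $\Ric\geq0$. Bianchi and Setti \cite[Theorem 2.1]{BS} treated
\[
G_\alpha(t)=\kappa^2(1+t^2)^{-\alpha/2},\qquad \alpha\in[-2,2].
\]
They produced an exhaustion function comparable to $r^{1-\alpha/2}$ (to $\log r$ if $\alpha=2$), with gradient $O(r^{-\alpha/2})$ and Laplacian $O(r^{-\alpha})$.

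Impera, Rimoldi and Veronelli \cite{IRV} extended that construction to nondecreasing $G$ with power-like behaviour, which allows iterated logarithmic factors; see also \cite[Theorem 6.6]{MV}. By gluing Schoen--Yau functions, He \cite[Section 2.3]{He} reached every nondecreasing $G$: he obtained $f$ with $r\leq f\leq Cr$, $|\nabla f|\leq C$ and $|\Delta f|\leq C\sqrt{1+G(4r)}$ outside a ball. In another direction, Carron, Mondello and Tewodrose \cite{CMT} constructed cut-offs under a global Kato-type bound on the negative part of the Ricci tensor. The radial results just quoted need $G$ to be monotone, and none of these works identifies the optimal constants.

Here we remove every structural assumption on $G\geq0$ and obtain optimal estimates. They are expressed through the length
\[
\rho(t)=h(t)^2\int_t^\infty\frac{ds}{h(s)^2},
\]
which is the diagonal of the Dirichlet Green function of $-d^2/dt^2+G$ on the half-line.

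Our main result, Theorem \ref{thm:main}, provides for every $G$ and every small $\delta>0$ a smooth function $\rf$ with
\[
|\rf-r|\leq\delta^2\rho(r),\qquad|\nabla\rf|\leq1+\delta,\qquad|\Delta\rf|\leq\frac{C(d)}{\delta^2\rho(r)} .
\]
If $\rho'\to0$, which is the case for $G_\alpha$ with $\kappa>0$ and any $\alpha<2$, it gives a two-sided form of the Laplacian comparison theorem:
\[
|\rf-r|\leq C(d)\rho(r)=o(r),\qquad|\nabla\rf|\leq1+o(1),\qquad|\Delta\rf|\leq(1+o(1))(d-1)\frac{h'(r)}{h(r)} .
\]
To our knowledge the second statement is new even for constant $G$. We deduce that for all $0<a<b$ there is a cut-off between $B_a$ and $B_b$ with
\[
|\nabla\phi|^2+|\Delta\phi|\leq\frac{C(d)}{J(a,b)},\qquad J(a,b)=\int_a^b\min\{\rho(t),b-a\}\,dt .
\]
We also exhibit one manifold, with the same Ricci bound, on which no cut-off has $\sup|\Delta\phi|<1/(4J(a,b))$, whatever $a$ and $b$ are. In particular, the Ricci bound forces the existence of a sequence of Laplacian cut-offs if and only if $\int^\infty\rho=\infty$.

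The proof uses neither the exterior problem nor the volume estimates of \cite{SY,BS,IRV,He}. We solve a quasilinear equation whose right-hand side becomes a multiple of $|\nabla u|$ as soon as the gradient is too large. This yields the sharp gradient and Laplacian bounds simultaneously. The equation is in the spirit of penalization for gradient constraints \cite{Ev}, and of the use of obstacle problems for two-sided Laplacian bounds by Gigli and Mosconi \cite{GM}. The oscillations of $G$ are then absorbed, one annulus at a time, by a conformal change built from $h'/h$. The idea of trading irregular curvature for a Bakry--\'Emery bound in this way comes from \cite{St,CMT}. The final gluing over annuli is similar to that in \cite{He}.

Section \ref{sec:def} fixes the notation. Section \ref{sec:main} contains the main theorem, the cut-offs and the proof of their optimality; the local results on which they rest are gathered in Subsection \ref{sec:aux}. Section \ref{sec:heat} deals with the heat semigroup and positivity preservation, and Section \ref{sec:pme} with the porous medium and fast diffusion equations.

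\section{Notation and standing assumptions}\label{sec:def}

Let $d\geq2$ and let $G:[0,\infty)\to[0,\infty)$ be continuous. We write $\MG$ for the class of complete, connected, noncompact $d$-dimensional Riemannian manifolds $(M,g)$, with a base point $o$, such that
\[
\Ric\geq-(d-1)G(r)\,g,\qquad r=\dist(o,\cdot).
\]
We put $B_R=\{r<R\}$ and $\Delta=\operatorname{div}\nabla$, and we denote the minimal heat semigroup by $P_t$. The letter $C$ stands for positive constants that depend only on $d$, unless otherwise indicated.

Let $h$, $\rho$ and $J$ be as in the Introduction, and let $\mu=h'/h$. By Laplacian comparison \cite[Theorem 2.4 and Lemma 2.5]{PRS}, if $\Psi$ is $C^2$, nondecreasing and constant near $0$, then
\begin{equation}\label{eq:comp}
\Delta\Psi(r)\leq\big(\Psi''+(d-1)\mu\Psi'\big)(r)\qquad\text{weakly on }M .
\end{equation}
Since $h$ is convex, we have $\mu(t)\geq1/t$ and $\int_t^\infty h^{-2}\leq h'(t)^{-1}\int_t^\infty h'h^{-2}=1/(hh')(t)$. Hence
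\begin{equation}\label{eq:rho}
\mu'+\mu^2=G,\qquad0<\mu\rho\leq1,\qquad\rho'=2\mu\rho-1,\qquad|\rho'|\leq1,\qquad\rho(t)\leq t .
\end{equation}
We call $G$ \emph{regular} if $\rho'(t)\to0$ as $t\to\infty$. In that case $\rho(t)=o(t)$ and $2\mu\rho\to1$.

\begin{definition}\label{def:cutoff}
For $0<a<b$, an \emph{$(a,b)$-cut-off} is a function $\phi\in C_c^\infty(B_b)$ with $0\leq\phi\leq1$ and $\phi=1$ on $B_a$. Following \cite{Gu}, a \emph{sequence of Laplacian cut-offs} is a sequence $\phi_n\in C_c^\infty(M)$ such that
\begin{enumerate}
\item $0\leq\phi_n\leq1$, and on any given compact set $\phi_n=1$ for all large $n$;
\item $\|\nabla\phi_n\|_\infty+\|\Delta\phi_n\|_\infty\to0$.
\end{enumerate}
\end{definition}

We shall use the approximation theorem of \cite{AFLR}: a Lipschitz function on a Riemannian manifold can be approximated, within any positive continuous error, by a smooth function whose Lipschitz constant is larger by an arbitrarily small amount. We also fix a smooth $\Theta:\R\to[0,1]$ with $\Theta=0$ on $(-\infty,1/3]$ and $\Theta=1$ on $[2/3,\infty)$.

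Our examples will be models $M_w=(\R^d,dt^2+w(t)^2d\xi^2)$, where $w$ is smooth and positive on $(0,\infty)$ and $w(t)=t$ near $0$. We write $A=w^{d-1}$. The eigenvalues of the Ricci tensor of $M_w$ are
\begin{equation}\label{eq:ricmodel}
-(d-1)\frac{w''}{w}\qquad\text{and}\qquad-\frac{w''}{w}+(d-2)\frac{1-w'^2}{w^2} .
\end{equation}

\section{On the existence of optimal exhaustion and cut-off functions.}\label{sec:main}

We first prove the main theorem by gluing local approximations of $r$, which are supplied by Proposition \ref{prop:local} below. We then derive the cut-offs and show that their estimates cannot be improved. The results of Subsection \ref{sec:aux} do not depend on the theorems and corollaries that precede them.

\begin{theorem}\label{thm:main}
Let $M\in\MG$.
\begin{enumerate}[(I)]
\item \textbf{Arbitrary $G$.} Let $\sigma$ be a $1$-Lipschitz function on $(0,\infty)$ with $0<\sigma\leq\rho$, for instance $\sigma=\rho$. For all $\delta\in(0,1/2]$ and $R_0>0$ there is a smooth exhaustion function $\rf:M\to[0,\infty)$ such that, on $M\setminus B_{R_0}$,
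\[
|\rf-r|\leq\delta^2\sigma(r),\qquad|\nabla\rf|\leq1+\delta,\qquad|\Delta\rf|\leq\frac{C}{\delta^2\sigma(r)} .
\]
\item \textbf{Regular $G$.} There is a smooth exhaustion function $\rf:M\to[0,\infty)$ such that, as $r\to\infty$,
\[
|\rf-r|\leq C\rho(r),\qquad|\nabla\rf|\leq1+o(1),\qquad|\Delta\rf|\leq(1+o(1))(d-1)\frac{h'(r)}{h(r)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Given $t,k>0$ and $0<\e\leq1/20$, put $\ell=1/(\e k)$ and $I=[t-10\ell,t+10\ell]$. We say that $(t,k,\e)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
11\ell<t,\qquad\max_I\mu\leq k,\qquad\max_I\mu-\min_I\mu\leq\e^2k .
\end{equation}
For an admissible triple, Proposition \ref{prop:local} gives a function $u$, smooth near $\{|r-t|\leq3\ell\}$, which satisfies on that set
\begin{equation}\label{eq:local}
|u-r|\leq\frac5k,\qquad|\nabla u|\leq1+C\e,\qquad|\Delta u|\leq(1+C\e)(d-1)k .
\end{equation}

\smallskip\noindent\textbf{Gluing.}
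Suppose that $(t,k(t),\e(t))$ is admissible for every $t\geq t_0>0$, that $\e$ is nonincreasing, that $k$ is locally bounded, and that
\begin{equation}\label{eq:slow}
\frac12\leq\frac{k(t+2\ell(t))}{k(t)}\leq2 .
\end{equation}
Define $t_{j+1}=t_j+2\ell(t_j)$, so that $t_j\to\infty$. Let $k_j,\e_j,\ell_j,u_j$ be the objects attached to $t_j$. By \eqref{eq:slow} and the monotonicity of $\e$ we have $\ell_j\leq2\ell_{j+1}$. Thus $t_{j+1}+\ell_j\leq t_{j+2}$, and both $u_j$ and $u_{j+1}$ are defined on
\[
T_j=\{t_{j+1}\leq r\leq t_{j+1}+\ell_j\}.
\]
On $T_j$ let $\chi_j=\Theta\big((u_j-t_{j+1})/\ell_j\big)$. Since $|u_j-r|\leq5\e_j\ell_j\leq\ell_j/4$, the function $\chi_j$ vanishes near $\{r=t_{j+1}\}$ and equals $1$ near $\{r=t_{j+1}+\ell_j\}$. Therefore
\[
\rf=\begin{cases}
u_0&\text{on }\{t_0\leq r\leq t_1\},\\
(1-\chi_j)u_j+\chi_ju_{j+1}&\text{on }T_j,\\
u_{j+1}&\text{on }\{t_{j+1}+\ell_j\leq r\leq t_{j+2}\}
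\end{cases}
\]
is smooth on $\{r>t_0\}$, and $\rf\geq r/2$.

On $T_j$ we have $|\nabla\chi_j|\leq C/\ell_j$, $|\Delta\chi_j|\leq Ck_j/\ell_j$ and $|u_{j+1}-u_j|\leq15/k_j$. So the terms in which $\chi_j$ is differentiated contribute at most $C/(k_j\ell_j)=C\e_j$ to $|\nabla\rf|$, and at most $C/\ell_j=C\e_jk_j$ to $|\Delta\rf|$. With $k_j^*=\max\{k_j,k_{j+1}\}$ we obtain, on $\{t_{j+1}\leq r\leq t_{j+2}\}$,
\begin{equation}\label{eq:glued}
|\rf-r|\leq\frac{10}{k_j^*},\qquad|\nabla\rf|\leq1+C\e_j,\qquad|\Delta\rf|\leq(1+C\e_j)(d-1)k_j^* .
\end{equation}
On $\{t_0\leq r\leq t_1\}$ we have \eqref{eq:local}. To get a function on $M$, we multiply $\rf$ by a smooth nonnegative function which vanishes near $\{r\leq t_0\}$ and equals $1$ near $\{r\geq2t_0\}$. It remains to choose $k$ and $\e$.

\smallskip\noindent\textbf{Case (I).}
Take $t_0=R_0/2$, a constant $\e\leq1/20$, and $k(t)=2/(\e^2\sigma(t))$. Then $\ell=\e\sigma(t)/2\leq t/40$. For $s\in I$ we have $|\sigma(s)-\sigma(t)|\leq\sigma(t)/4$, so \eqref{eq:rho} gives
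\[
0<\mu(s)\leq\frac1{\sigma(s)}\leq\e^2k(t).
\]
Hence \eqref{eq:adm} and \eqref{eq:slow} hold. In \eqref{eq:glued}, $k_j^*$ is comparable to $1/(\e^2\sigma(r))$ with absolute constants. The claim follows by choosing $\e=\delta/C_0$, with $C_0=C_0(d)$ large.

\smallskip\noindent\textbf{Case (II).}
Define
\[
\e(t)^4=\sup_{s\geq t/2}\max\Big\{|\rho'(s)|,\frac{\rho(s)}s\Big\},\qquad k(t)=\frac{1+\e(t)}{2\rho(t)} .
\]
Then $\e$ is positive, nonincreasing and tends to $0$. Moreover $\ell\leq2\rho(t)/\e\leq2\e^3t$, so $11\ell<t/2$ for large $t$. For such $t$ and for $s\in I$ we get $|\rho(s)-\rho(t)|\leq10\ell\e^4\leq20\e^3\rho(t)$, whence
\[
\mu(s)=\frac{1+\rho'(s)}{2\rho(s)}=\frac{1+O(\e^3)}{2\rho(t)} .
\]
Thus \eqref{eq:adm} and \eqref{eq:slow} hold for $t\geq t_0$, if $t_0$ is large. The same estimates show that $k_j^*=(1+o(1))\mu(r)=(1+o(1))/(2\rho(r))$ on $\{t_{j+1}\leq r\leq t_{j+2}\}$. The claim now follows from \eqref{eq:glued}.
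\end{proof}

\begin{remark}\label{rem:examples}
Let $G=G_\alpha$ with $\kappa>0$. By Lemma \ref{lem:ode} below, if $\alpha<2$ then $G$ is regular and $\mu\sim\kappa t^{-\alpha/2}$, while if $\alpha\geq2$ then $\rho$ is comparable to $t$. So $\rf^{1-\alpha/2}$, or $\log\rf$ when $\alpha=2$, has the properties listed in \cite[Theorem 2.1]{BS} after a modification on a compact set.

The same lemma shows that only averages of $G$ matter. If $\sup_t\int_t^{t+1}G<\infty$, then (I) gives $|\Delta\rf|=O(1)$. If $\int_0^\infty tG(t)\,dt<\infty$, it gives $|\Delta\rf|=O(1/r)$. In both cases $\max_{[0,t]}G$ may grow arbitrarily fast.
\end{remark}

\begin{corollary}\label{cor:cutoff}
Let $M\in\MG$.
\begin{enumerate}[(i)]
\item For all $0<a<b$ there is an $(a,b)$-cut-off with
\[
|\nabla\phi|\leq\frac{C\rho(r)}{J(a,b)},\qquad|\nabla\phi|^2+|\Delta\phi|\leq\frac C{J(a,b)} .
\]
\item Let $G$ be regular, $a_n\to\infty$ and $(b_n-a_n)/\rho(a_n)\to\infty$. Then there are $(a_n,b_n)$-cut-offs with
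\[
|\nabla\phi_n|\leq\frac{1+o(1)}{\mu(r)H_n},\qquad|\Delta\phi_n|\leq\frac{d-1+o(1)}{H_n},\qquad\text{where }H_n=\int_{a_n}^{b_n}\frac{dt}{\mu(t)} .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For a smooth positive function $\sigma$ on $(0,\infty)$, put $Z=\int_a^b\sigma$ and $S(t)=Z^{-1}\int_a^t\sigma$. On $\{a\leq r\leq b\}$ let $\phi=1-\Theta(S(\rf))$. Then
\begin{equation}\label{eq:chain}
\begin{split}
-\nabla\phi&=\Theta'\,\frac{\sigma(\rf)\nabla\rf}Z,\\
-\Delta\phi&=\Theta''\,\frac{\sigma(\rf)^2|\nabla\rf|^2}{Z^2}+\Theta'\,\frac{\sigma'(\rf)|\nabla\rf|^2+\sigma(\rf)\Delta\rf}Z .
\end{split}
\end{equation}

(i) Let $\sigma_0=\min\{\rho,b-a\}$. By smoothing $\frac34\sigma_0$ we find $\sigma$ with $\sigma_0/2\leq\sigma\leq\sigma_0$ and $|\sigma'|\leq1$. In particular $Z\geq J(a,b)/2$. Every $t\in[a,b]$ is an endpoint of a subinterval of $[a,b]$ of length $\sigma(t)/2$, and so
\[
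Z\geq\tfrac38\sigma(t)^2\qquad\text{for }t\in[a,b].
\]
Take $\rf$ from Theorem \ref{thm:main}(I) with this $\sigma$, with $\delta=1/5$ and with $R_0=a$. Between $r$ and $\rf$ we have $\sigma\leq2\sigma(r)$. Hence
\[
|S(\rf)-S(r)|\leq\frac{2\sigma(r)^2}{25Z}<\frac13 .
\]
Thus $\phi=1$ near $\{r=a\}$ and $\phi=0$ near $\{r=b\}$, and $\phi$ extends by constants to an $(a,b)$-cut-off. The estimates follow from \eqref{eq:chain}.

(ii) We omit the index $n$. By smoothing $2\rho$ we find $\sigma$ with $\sigma\mu\to1$ and $\sigma'\to0$, so that $Z/H_n\to1$. Let
\[
\eta=\max\Big\{\sup_{t\geq a}|\sigma'(t)|,\frac{\sigma(a)}{b-a}\Big\},
\]
which tends to $0$. On $[a,b]$ we have $\sigma\leq2\eta(b-a)$. So each $t\in[a,b]$ is an endpoint of a subinterval of length $\sigma(t)/(4\eta)$, on which $\sigma\geq\frac34\sigma(t)$. It follows that $\max_{[a,b]}\sigma^2/Z\to0$.

Take $\rf$ from Theorem \ref{thm:main}(II). Uniformly on $\{a\leq r\leq b\}$ we then have $\sigma(\rf)/\sigma(r)\to1$ and $S(\rf)-S(r)\to0$. Given $\tau>0$, replace $\Theta$ by a smooth function with values in $[0,1]$ which vanishes near $(-\infty,0]$, equals $1$ near $[1,\infty)$ and has $|\Theta'|\leq1+\tau$. For large $n$ we get an $(a,b)$-cut-off, and \eqref{eq:chain} gives the stated bounds up to a factor $1+\tau$. A diagonal argument removes this factor.
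\end{proof}

For example, let $G=G_\alpha$ with $\kappa>0$ and $\alpha<2$. For every $\gamma>1$ we obtain $(R,\gamma R)$-cut-offs with $|\nabla\phi|=O(1/R)$ and
\[
|\Delta\phi|\leq\frac{(d-1)\kappa+o(1)}{R^{1+\alpha/2}\int_1^\gamma s^{\alpha/2}\,ds}\qquad\text{as }R\to\infty .
\]
The next theorem shows, among other things, that this constant is the best possible one.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[(i)]
\item For every $G$ and $d$ there is a model $M_*\in\MG$ on which, for all $0<a<b$, every $(a,b)$-cut-off satisfies
\[
\|\Delta\phi\|_\infty\geq\frac1{4J(a,b)} .
\]
\item Let $G$ be smooth and positive, with $(G^{-1/2})'\to0$. For every $\tau\in(0,1)$ there is a model in $\MG$ on which all $(a_n,b_n)$-cut-offs with $a_n\to\infty$ satisfy
\[
\liminf_{n\to\infty}H_n\|\Delta\phi_n\|_\infty\geq\tau(d-1).
\]
For such $G$, the constant $d-1$ cannot be lowered in Corollary \ref{cor:cutoff}(ii) or in Theorem \ref{thm:main}(II).
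\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bar\phi(t)$ be the mean over $\partial B_t$ of an $(a,b)$-cut-off on a model $M_w$. Then $|(A\bar\phi')'|\leq A\|\Delta\phi\|_\infty$, $\bar\phi'(a)=0$, $\bar\phi(a)=1$ and $\bar\phi(b)=0$. Integrating twice, we get
\begin{equation}\label{eq:mean}
1\leq\|\Delta\phi\|_\infty\iint_{a<s<t<b}\frac{A(s)}{A(t)}\,ds\,dt .
\end{equation}

(i) Choose a smooth $G_1$ which vanishes on some interval $[0,t_*]$, $t_*>0$, and satisfies $0\leq G_1\leq G$ and $\int_0^\infty t(G-G_1)\,dt\leq1/2$. Let $h_1$ be the corresponding solution. From $(h'h_1-hh_1')'=(G-G_1)hh_1\geq0$ we get $h_1\leq h$ and
\[
1-\frac{h_1(t)}{h(t)}=\int_0^t\frac1{h(s)^2}\Big(\int_0^s(G-G_1)hh_1\Big)ds\leq\int_0^\infty(G-G_1)\rho\leq\frac12 .
\]
Thus $h/2\leq h_1\leq h$.

Let $\vartheta$ be smooth and nonincreasing, equal to $1$ near $0$ and to $1/(d-1)$ on $[t_*,\infty)$. Define $w$ by $w(t)=t$ near $0$ and $w'/w=\vartheta h_1'/h_1$. On $(0,t_*]$ we have $w'>0$ and $w''/w=\vartheta'/t+\vartheta(\vartheta-1)/t^2\leq0$. On $[t_*,\infty)$ the function $A$ is a multiple of $h_1$. By Lemma \ref{lem:models}(i), $M_*=M_w$ belongs to $\MG$.

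Since $A/h_1$ is nondecreasing, $A(s)/A(t)\leq2h(s)/h(t)$ for $s<t$. Lemma \ref{lem:models}(ii) then gives
\begin{equation}\label{eq:Mstar}
\iint_{a<s<t<b}\frac{A(s)}{A(t)}\,ds\,dt\leq4\int_a^b\int_s^b\frac{h(s)^2}{h(t)^2}\,dt\,ds\leq4J(a,b),
\end{equation}
and \eqref{eq:mean} proves (i).

(ii) Let $\mu_\tau$ be the function $\mu$ associated with $\tau^2G$. By Lemma \ref{lem:ode}(iii), there is $T$ such that $\mu_\tau^2\leq G$ on $[T,\infty)$. Let $w$ solve
\[
w''=\tau^2G(t)\,\Theta(t-T)\,w,\qquad w(0)=0,\quad w'(0)=1 .
\]
The ball $B_T$ of $M_w$ is flat, and $0<w'/w\leq\mu_\tau$ by Sturm comparison. So $M_w\in\MG$ by \eqref{eq:ricmodel}.

Put $y=G^{-1/2}$. Lemma \ref{lem:ode}(iii) gives $y\mu\to1$ and $yw'/w\to\tau$. Hence $(yA)'=(\tau(d-1)+o(1))A$, and
\[
\int_{a_n}^tA\leq\frac{y(t)A(t)}{\tau(d-1)+o(1)}\qquad\text{for }t\geq a_n .
\]
Inserting this in \eqref{eq:mean} proves the lower bound. Finally, by \eqref{eq:chain}, a smaller constant in Theorem \ref{thm:main}(II) would give a smaller one in Corollary \ref{cor:cutoff}(ii).
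\end{proof}

\begin{corollary}\label{cor:iff}
For every $d\geq2$ and every continuous $G\geq0$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\int_0^\infty\rho(t)\,dt=\infty$;
\item every $M\in\MG$ admits a sequence of Laplacian cut-offs;
\item every $M\in\MG$ admits $\phi_n\in C^\infty_c(M)$ which satisfy condition 1 of Definition \ref{def:cutoff} and $\sup_n\|\Delta\phi_n\|_\infty<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
As $b\to\infty$, $J(a,b)$ increases to $\int_a^\infty\rho$. If (a) holds, choose $b_n$ with $J(n,b_n)\geq n$ and apply Corollary \ref{cor:cutoff}(i) to get (b). Clearly (b) implies (c). If (a) fails, then on $M_*$ every $(a,b)$-cut-off has $\|\Delta\phi\|_\infty\geq(4\int_a^\infty\rho)^{-1}$. This tends to infinity with $a$, so (c) fails.
\end{proof}

For nondecreasing $G\not\equiv0$, condition (a) reduces to $\int^\infty G^{-1/2}=\infty$, by Lemma \ref{lem:ode}(ii). In that special case its sufficiency can also be derived from the distance-like function of \cite{He}.

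\subsection{Supporting results.}\label{sec:aux}

We begin with a smoothing theorem for Lipschitz functions, which we need on weighted manifolds. Let $W\in C^\infty(M)$, let $N>d$ be a real number, and set
\[
L=\Delta-\langle\nabla W,\nabla\,\cdot\,\rangle,\qquad\Ric_N=\Ric+\Hess W-\frac{dW\otimes dW}{N-d} .
\]
We also allow $W=0$ and $N=d$, with $\Ric_N=\Ric$.

At a point where $\nabla u\neq0$ and $\nabla|\nabla u|^2=0$, the Hessian of $u$ annihilates $\nabla u$. So $|\Hess u|^2\geq(\Delta u)^2/(d-1)$ there. Bochner's formula and the inequality $\frac{x^2}{d-1}+\frac{y^2}{N-d}\geq\frac{(x-y)^2}{N-1}$ then give, at such a point,
\begin{equation}\label{eq:bochner}
\frac12L|\nabla u|^2\geq\frac{(Lu)^2}{N-1}+\langle\nabla u,\nabla Lu\rangle+\Ric_N(\nabla u,\nabla u).
\end{equation}
Applied to a distance function, \eqref{eq:bochner} yields the weighted Laplacian comparison \cite{Qi}: if $s=\dist(x,\cdot)$ is smooth near $y$ and $\Ric_N\geq-(N-1)g$ along the minimizing geodesic from $x$ to $y$, then
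\begin{equation}\label{eq:qian}
Ls(y)\leq(N-1)\coth s(y).
\end{equation}

\begin{theorem}\label{thm:smooth}
Let $(M,g)$ be complete and connected, of dimension $d\geq2$. Let $K\subset M$ be compact, $\kappa>0$ and $0<\e\leq1/2$. Assume that
\[
\Ric_N\geq-(N-1)\kappa^2g\qquad\text{on }U=\Big\{\dist(\cdot,K)\leq\frac7{\e\kappa}\Big\}.
\]
Then for every $1$-Lipschitz $f:M\to\R$ there is a function $u$, smooth near $K$, such that on $K$
\[
|u-f|\leq\frac5\kappa,\qquad|\nabla u|\leq1+5\e,\qquad|Lu|\leq(1+\e)(1+5\e)(N-1)\kappa .
\]
\end{theorem}

\begin{proof}
By scaling we may assume that $\kappa=1$. We may also assume that $M$ is compact. Indeed, let $\Omega$ be a relatively compact domain containing all points within distance $\operatorname{diam}U+1$ of $U$. By doubling a larger smooth domain, we embed $(\Omega,g,W)$ in a closed connected weighted manifold. This changes neither $U$ nor the distances between points of $U$, so $f|_U$ has a $1$-Lipschitz extension to the new manifold.

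\smallskip\noindent\textbf{The equation.}
Choose a smooth $\tilde f$ with $|\tilde f-f|\leq1$ and $|\nabla\tilde f|\leq1+\e$. Fix $k_\infty\geq2$ so large that
\[
\Ric_N>-(N-1)k_\infty^2\,g\qquad\text{and}\qquad|L\tilde f|<(N-1)k_\infty\qquad\text{on }M .
\]
Let $\zeta:M\to[0,1]$ be smooth, with $\zeta=1$ on $K$, $\zeta=0$ where $\dist(\cdot,K)\geq3/\e$, and $|\nabla\zeta|\leq\e/2$. Define a function $k$ on $M$ by
\[
\frac1k=\frac\zeta{1+\e}+\frac{1-\zeta}{k_\infty} .
\]
Then $k\geq1+\e$, with equality on $K$, and $|\nabla k|\leq\e k^2/2$. Therefore $k^2-|\nabla k|\geq(1-\e/2)(1+\e)^2>1$. Since $k=k_\infty$ outside $U$, we have
\begin{equation}\label{eq:k}
\Ric_N+(N-1)\big(k^2-|\nabla k|\big)g>0\qquad\text{on all of }M .
\end{equation}

Put $\Lambda=1+4\e$. Take smooth functions $\beta:\R\to[-1,1]$ and $\theta:\R\to[0,1]$ such that $\beta(z)=\operatorname{sgn}z$ for $|z|\geq1$, $\theta=0$ on $(-\infty,\Lambda]$ and $\theta=1$ on $[\Lambda+\e,\infty)$. We consider the equation
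\begin{equation}\label{eq:pde}
Lu=F[u]:=(N-1)k\Big(\big(1-\theta(|\nabla u|)\big)\Lambda\,\beta(u-\tilde f)+\theta(|\nabla u|)\,|\nabla u|\Big).
\end{equation}
Its right-hand side is a smooth function of $(x,u,\nabla u)$ and grows linearly in $\nabla u$.

\smallskip\noindent\textbf{Existence.}
Fix $q>d$. By the $W^{2,q}$ estimates, the map $\mathcal Tu=(L-1)^{-1}(F[u]-u)$ is continuous and compact on $C^1(M)$. Suppose that $u=\tau\mathcal Tu$ with $\tau\in[0,1]$. Then $Lu=\tau F[u]+(1-\tau)u$, and $u$ is smooth by elliptic regularity.

At a maximum point with $u>1+\|\tilde f\|_\infty$ we would have $Lu>0$, which is impossible. Arguing in the same way at a minimum, we get $\|u\|_\infty\leq1+\|\tilde f\|_\infty$. Consequently $\|u\|_{W^{2,q}}\leq c(1+\|u\|_{C^1})$, with $c$ independent of $u$ and $\tau$. The interpolation inequality $\|u\|_{C^1}\leq\eta\|u\|_{W^{2,q}}+c_\eta\|u\|_\infty$ now bounds $\|u\|_{C^1}$. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, equation \eqref{eq:pde} has a smooth solution $u$.

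\smallskip\noindent\textbf{Gradient and Laplacian.}
Suppose that $\max|\nabla u|>\Lambda+\e$. Near a maximum point of $|\nabla u|$ the equation reads $Lu=(N-1)k|\nabla u|$. At that point, \eqref{eq:bochner} gives
\[
0\geq(N-1)\big(k^2-|\nabla k|\big)|\nabla u|^2+\Ric_N(\nabla u,\nabla u),
\]
which contradicts \eqref{eq:k}. Hence $|\nabla u|\leq1+5\e$. By \eqref{eq:pde} we then have $|Lu|\leq(N-1)k(1+5\e)$, which is the required bound on $K$.

\smallskip\noindent\textbf{Distance from $f$.}
We use the barrier $p(s)=2\log\cosh(s/2)$, for which $p'=\tanh(s/2)$. Since $N\geq2$, for $s>0$ we have $0<p'<1$ and
\begin{equation}\label{eq:p}
p''+(N-1)p'\coth s=\frac{1-p'^2}2+(N-1)\frac{1+p'^2}2\leq N-1 .
\end{equation}
Moreover $p(s)\geq s-2$ and $p(s)\geq s^2/(4+s)$. The last inequality follows by integrating $1-p'=2/(1+e^s)\leq16/(4+s)^2$.

Let $Q=\max(u-\tilde f)$ be attained at $x_0$, and suppose that $Q>4$. At $x_0$ we have $|\nabla u|=|\nabla\tilde f|\leq\Lambda$. So
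\[
(N-1)k(x_0)\Lambda=Lu(x_0)\leq L\tilde f(x_0)<(N-1)k_\infty .
\]
This forces $\dist(x_0,K)<3/\e$. With $s=\dist(x_0,\cdot)$, the ball $D=\{s\leq4/\e\}$ is therefore contained in $U$.

Let $y$ maximize $u-\Lambda p(s)$ on $D$. Since $u\leq\tilde f+Q$, with equality at $x_0$,
\[
\Lambda p(s(y))\leq u(y)-u(x_0)\leq(1+\e)s(y).
\]
For $s=4/\e$ we have $\Lambda p(s)\geq\Lambda s/(1+\e)>(1+\e)s$. Hence $s(y)<4/\e$. Furthermore,
\[
u(y)-\tilde f(y)\geq Q+\Lambda p(s(y))-(1+\e)s(y)\geq Q-2(1+\e)>1 .
\]
We claim that
\begin{equation}\label{eq:touch}
|\nabla u(y)|\leq\Lambda,\qquad Lu(y)\leq(N-1)\Lambda .
\end{equation}
If $y=x_0$, this holds because $p(s)$ is smooth near $x_0$, with $\nabla p(s)=0$ and $Lp(s)=d/2\leq N-1$ at $x_0$. If $y\neq x_0$, we use Calabi's trick. Let $\gamma$ be a minimizing unit speed geodesic from $x_0$ to $y$, and for small $\eta>0$ let $s_\eta=\eta+\dist(\gamma(\eta),\cdot)$. This function is smooth near $y$, and $s_\eta\geq s$ with equality at $y$. Thus $u-\Lambda p(s_\eta)$ has a local maximum at $y$. Now \eqref{eq:qian} and \eqref{eq:p} give \eqref{eq:touch} as $\eta\to0$.

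By \eqref{eq:pde} and the first inequality in \eqref{eq:touch}, $Lu(y)=(N-1)k(y)\Lambda>(N-1)\Lambda$. This contradicts the second inequality, so $u-\tilde f\leq4$. The argument used only that $Lu=(N-1)k\Lambda\operatorname{sgn}(u-\tilde f)$ wherever $|\nabla u|\leq\Lambda$ and $|u-\tilde f|\geq1$. It therefore applies to the pair $(-u,-\tilde f)$ as well, and $|u-f|\leq5$.
\end{proof}

\begin{remark}
Suppose that $\Ric\geq-(d-1)\kappa^2g$ on all of $M$. Let $K$ exhaust $M$, let $\e\to0$, and apply the Arzel\`a--Ascoli theorem. It follows that every $1$-Lipschitz function lies within $5/\kappa$ of a $1$-Lipschitz function $u$ with $|\Delta u|\leq(d-1)\kappa$ in the sense of distributions.
\end{remark}

Admissibility constrains $\mu$, but it puts no pointwise bound on $G=\mu'+\mu^2$. In the next proof the term $\mu'$ is cancelled by a conformal factor.

\begin{proposition}\label{prop:local}
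Let $M\in\MG$, $t,k>0$, $0<\e\leq1/20$, $\ell=1/(\e k)$ and $I=[t-10\ell,t+10\ell]$. Assume \eqref{eq:adm}. Then there is a function $u$, smooth near $K=\{|r-t|\leq3\ell\}$, which satisfies \eqref{eq:local} on $K$.
\end{proposition}

\begin{proof}
On $I$, the $C^1$ function $(d-1)(\max_I\mu+\e^2k-\mu)$ lies between $(d-1)\e^2k$ and $2(d-1)\e^2k$. Cutting it off just outside $I$, we obtain $q\in C_c^1\big((t-11\ell,t+11\ell)\big)$ such that
\[
0\leq q\leq3(d-1)\e^2k\quad\text{everywhere},\qquad q'=(d-1)(\mu^2-G)\quad\text{on }I .
\]
In particular $\int q\leq C\e$. Put $\lambda=d^2/\e$ and $\psi=\exp\big(\lambda\int_0^rq\big)$. Because $q\geq0$, \eqref{eq:comp} applies and gives
\begin{equation}\label{eq:psi}
\Delta\psi\leq V:=\lambda\psi\,\big(q'+(d-1)\mu q+\lambda q^2\big)(r)\qquad\text{weakly on }M .
\end{equation}
The function $V$ is continuous with compact support. On the compact set $r^{-1}(I)$,
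\[
\frac V{\lambda\psi}+(d-1)G(r)=\big((d-1)\mu^2+(d-1)\mu q+\lambda q^2\big)(r)\leq(d-1)(1+C\e)k^2 .
\]

Next we smooth $\psi$. Let $c=\max\psi$. Then $c-\psi$ has compact support and takes values in $[0,c-1]$. So $\psi_\tau=c-P_\tau(c-\psi)$ is smooth and satisfies $1\leq\psi_\tau\leq c$. Test \eqref{eq:psi} with the heat kernel, multiplied by a cut-off equal to $1$ near the supports of $c-\psi$ and $V$. This gives $\Delta\psi_\tau\leq P_\tau V$.

As $\tau\to0$, we have $\psi_\tau\to\psi$ and $P_\tau V\to V$ locally uniformly. Fix a small $\tau$ and let $v=\lambda^{-1}\log\psi_\tau$. Then $0\leq v\leq C\e$ on $M$. Since $\Delta v+\lambda|\nabla v|^2=\Delta\psi_\tau/(\lambda\psi_\tau)$, after enlarging $C$ we have
\begin{equation}\label{eq:v}
\Delta v+\lambda|\nabla v|^2+(d-1)G(r)\leq(d-1)(1+C\e)k^2\qquad\text{on }r^{-1}(I).
\end{equation}

Consider the complete metric $\bar g=e^{2v}g\geq g$, with weight $W=(d-2)v$ and with $N=d+\e$. Its weighted Laplacian is $\bar L=e^{-2v}\Delta$. The conformal formulas
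\begin{align*}
\overline{\Ric}&=\Ric-(d-2)(\Hess v-dv\otimes dv)-\big(\Delta v+(d-2)|\nabla v|^2\big)g,\\
\overline{\Hess}\,v&=\Hess v-2\,dv\otimes dv+|\nabla v|^2g
\end{align*}
give the time-change rule of \cite{St} (see also \cite[Section 2]{CMT}):
\[
\overline{\Ric}_N=\Ric-(\Delta v)g-\Big(d-2+\frac{(d-2)^2}\e\Big)dv\otimes dv .
\]
The coefficient in parentheses is at most $\lambda$. By \eqref{eq:v}, we get $\overline{\Ric}_N\geq-(N-1)\kappa^2\bar g$ on $r^{-1}(I)$, with $\kappa=(1+C\e)k$.

The function $r$ is $1$-Lipschitz for $\bar g$. Since $7/(\e\kappa)\leq7\ell$, the closed $\bar g$-neighbourhood of $K$ of radius $7/(\e\kappa)$ lies in $r^{-1}(I)$. So Theorem \ref{thm:smooth} applies to $(M,\bar g,W)$ with $f=r$. Finally, $|\nabla u|_g=e^v|\bar\nabla u|_{\bar g}$ and $\Delta u=e^{2v}\bar Lu$, which gives \eqref{eq:local}.
\end{proof}

The following lemma makes $\rho$ computable. Estimates like (i), which bound a one-dimensional Green function by averages of the potential, are classical; see \cite{CS}.

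\begin{lemma}\label{lem:ode}
\leavevmode
\begin{enumerate}[(i)]
\item If $0<\ell<t$ and $\ell\int_{t-\ell}^{t+\ell}G\leq1$, then $\rho(t)\geq\ell/5$.
\item If $G\not\equiv0$ is nondecreasing, then $\int^\infty\rho=\infty$ if and only if $\int^\infty G^{-1/2}=\infty$.
\item If $G$ is $C^1$ and positive for large $t$, and $(G^{-1/2})'\to0$, then $G$ is regular and $\mu\sim\sqrt G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $s\geq t-\ell$, the function $z(s)=\mu(s)-\int_{t-\ell}^sG$ satisfies $z\leq\mu$ and $z'=-\mu^2$. So $z$ decreases, and $(1/z)'\geq1$ as long as $z>0$. Hence $z\leq1/\ell$ and $\mu\leq2/\ell$ on $[t,t+\ell]$. This gives $\rho(t)\geq\int_0^\ell e^{-4s/\ell}\,ds\geq\ell/5$.

(ii) For $s\geq t$ we have $h(s)\geq h(t)\cosh\big(\sqrt{G(t)}\,(s-t)\big)$, so $\rho(t)\leq G(t)^{-1/2}$. For the converse, apply (i) with $\ell=\min\{1,(2G(t+1))^{-1/2}\}$.

(iii) Let $y=G^{-1/2}$, so that $y=o(t)$ and $\int^\infty dt/y=\infty$. The positive function $z=\mu y$ solves
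\[
yz'=1-z^2+y'z .
\]
Fix $\eta\in(0,1)$. For large $t$, the right-hand side is at least $\eta/2$ where $z\leq1-\eta$, and at most $-\eta/2$ where $z\geq1+\eta$. Hence $z\to1$. Since $yh^{-2}\to0$ and $(yh^{-2})'=(y'-2z)h^{-2}$, l'H\^opital's rule gives $\rho/y\to1/2$. Therefore $\rho'=2\mu\rho-1\to0$.
\end{proof}

\begin{lemma}\label{lem:models}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose that $w$ is concave with $|w'|\leq1$ on $[0,t_*]$, and that $0\leq A''\leq GA$ on $[t_*,\infty)$. Then $M_w\in\MG$.
\item For every positive continuous function $y$ on $(a,b)$, where $0\leq a<b\leq\infty$,
\[
\iint_{a<s<t<b}\frac{y(s)}{y(t)}\,ds\,dt\leq2\iint_{a<s<t<b}\frac{y(s)^2}{y(t)^2}\,ds\,dt .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both quantities in \eqref{eq:ricmodel} are nonnegative on $(0,t_*]$. On $[t_*,\infty)$ both are at least $-A''/A$, because $A''/A=(d-1)\big(w''/w+(d-2)w'^2/w^2\big)\geq0$.

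(ii) With $c=(s+t)/2$ we have
\[
\frac{y(s)}{y(t)}\leq\frac12\,\frac{y(s)^2}{y(c)^2}+\frac12\,\frac{y(c)^2}{y(t)^2} .
\]
The maps $(s,t)\mapsto(s,c)$ and $(s,t)\mapsto(c,t)$ are injective, send the domain of integration into itself, and have Jacobian $1/2$. Integrating gives the claim.
\end{proof}

\section{Applications. The heat semigroup and preservation of positivity.}\label{sec:heat}

A manifold is \emph{stochastically complete} if $P_t1=1$. It is \emph{Feller} if $P_tf$ vanishes at infinity for all $f\in C_c(M)$ and $t>0$. It is \emph{$L^p$-positivity preserving} if every $u\in L^p(M)$ with $(1-\Delta)u\geq0$ in distributions is nonnegative.

The last property holds on all complete manifolds when $1<p<\infty$ \cite{PV}. For $p=1$ it was proved in \cite{MV} when $G$ is quadratic up to iterated logarithms. Hsu \cite{Hs} obtained the first two properties for nondecreasing $G$ with $\int^\infty G^{-1/2}=\infty$, and stochastic completeness can also be deduced by comparison with a model \cite{Gr}. Our cut-offs show that one condition on $G$ governs all three.

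\begin{theorem}\label{thm:heat}
For every $d\geq2$ and every continuous $G\geq0$, each of the following statements is equivalent to $\int_0^\infty\rho=\infty$:
\begin{enumerate}[(i)]
\item every $M\in\MG$ is stochastically complete;
\item every $M\in\MG$ is Feller;
\item every $M\in\MG$ is $L^1$-positivity preserving.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $\int_0^\infty\rho=\infty$, and let $\phi_n$ be a sequence of Laplacian cut-offs. From $P_t\phi_n-\phi_n=\int_0^tP_s\Delta\phi_n\,ds$ we get
\[
\|P_t\phi_n-\phi_n\|_\infty\leq t\|\Delta\phi_n\|_\infty\to0 .
\]
Hence $P_t1\geq P_t\phi_n\to1$, which proves (i). If $f\in C_c(M)$ and $|f|\leq1$, then for large $n$ we have $|P_tf|\leq P_t\phi_n\leq t\|\Delta\phi_n\|_\infty$ outside the support of $\phi_n$. This proves (ii).

For (iii), let $u\in L^1(M)$ satisfy $(1-\Delta)u\geq0$. The Brezis--Kato inequality \cite[Proposition 4.1]{PV} states that the negative part $u_-$ then satisfies $\Delta u_-\geq u_-$ in distributions. So $\int u_-\phi_n\leq\|u\|_1\|\Delta\phi_n\|_\infty\to0$, and $u_-=0$.

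Assume now that $\int_0^\infty\rho<\infty$. We use two known criteria for a model $M_w$. It is stochastically incomplete if $A(t)^{-1}\int_0^tA$ is integrable at infinity \cite{Gr}. It is not Feller if $1/A$ is not integrable at infinity and $A(t)^{-1}\int_t^\infty A$ is \cite{PS}. By the first criterion and \eqref{eq:Mstar}, the manifold $M_*$ violates (i).

Let $G_1$, $h_1$ and $t_*$ be as in the proof of Theorem \ref{thm:sharp}(i). The function $\rho_1$ associated with $G_1$ satisfies $\rho_1\leq4\rho$. Put
\[
y(t)=h_1(t)\int_t^\infty h_1^{-2} .
\]
Then $y''=G_1y$ and $y(0^+)=1$, the function $y$ is affine on $[0,t_*]$, and $y'\leq0$ by \eqref{eq:rho}. Also $(h_1/y)'=y^{-2}$, so that $y(t)^2\int_0^ty^{-2}=\rho_1(t)$. Applying Lemma \ref{lem:models}(ii) to $1/y$, we find
\begin{equation}\label{eq:cusp}
\int_0^\infty\frac1{y(s)}\int_s^\infty y(t)\,dt\,ds\leq2\int_0^\infty\rho_1<\infty .
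\end{equation}
For small $c>0$, the function $\min\{t,c\,y(t)^{1/(d-1)}\}$ is concave and $1$-Lipschitz on $[0,t_*]$. It has a single corner, which lies in $(0,t_*)$. Round off this corner, keeping concavity, and call the result $w$. By Lemma \ref{lem:models}(i), $M_w\in\MG$. By \eqref{eq:cusp} and the second criterion, $M_w$ violates (ii).

Finally, let $u>0$ be the radial solution of $\Delta u=u$ on $M_w$ with $u(0)=1$. Let $E(t)=\int_0^tuA=A(t)u'(t)$. By \eqref{eq:cusp}, there is $a>t_*$ with $\int_a^\infty A(s)^{-1}\big(\int_s^\infty A\big)ds\leq1/2$. For $T>a$,
\[
E(T)=E(a)+u(a)\int_a^TA+\int_a^T\frac{E(s)}{A(s)}\Big(\int_s^TA\Big)ds\leq E(a)+u(a)\int_a^\infty A+\frac{E(T)}2 .
\]
Thus $E$ is bounded and $u\in L^1(M_w)$. The function $-u$ violates (iii).
\end{proof}

\section{Applications. Porous medium and fast diffusion equations.}\label{sec:pme}

For $m>0$ write $u^m=|u|^{m-1}u$. A \emph{strong solution} of $\partial_tu=\Delta u^m$ is a distributional solution $u\in C([0,\infty);L^1_{\rm loc}(M))$ such that $u^m$ and $\partial_tu$ belong to $L^1_{\rm loc}((0,\infty)\times M)$.

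The arguments below are the classical ones of \cite[Proposition 9.1]{Va} and \cite[Lemma 3.1]{HP}, which were carried over to $G=G_\alpha$ in \cite[Section 4]{BS}. Corollary \ref{cor:cutoff} makes them available for general $G$ and arbitrary radii, with constants that do not depend on the manifold.

\begin{proposition}
Let $M\in\MG$, let $u,v$ be strong solutions, and let $0\leq t_1<t_2$.
\begin{enumerate}[(i)]
\item If $\int_0^\infty\rho=\infty$ and $u^m-v^m\in L^1((t_1,t_2)\times M)$, then
\[
\|u(t_2)-v(t_2)\|_1\leq\|u(t_1)-v(t_1)\|_1 .
\]
\item If $0<m<1$, then for all $0<a<b$
\[
\Big(\int_{B_a}|u-v|(t_2)\Big)^{1-m}\leq\Big(\int_{B_b}|u-v|(t_1)\Big)^{1-m}+C(d,m)\,\frac{\vol(B_b\setminus B_a)^{1-m}}{J(a,b)}\,(t_2-t_1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Kato's inequality gives $\partial_t|u-v|\leq\Delta|u^m-v^m|$ in distributions. Hence, for $0\leq\psi\in C_c^\infty(M)$, the function $Y(t)=\int\psi\,|u-v|(t)$ satisfies
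\[
Y'\leq\int|\Delta\psi|\,|u^m-v^m| .
\]
For (i), let $\psi$ run through a sequence of Laplacian cut-offs and integrate in time.

For (ii), take $\psi=\phi^p$, where $\phi$ is given by Corollary \ref{cor:cutoff}(i) and $p=\lceil2/(1-m)\rceil$. Then $\Delta\psi$ is supported in $B_b\setminus B_a$, and $|\Delta\psi|\leq C(d,m)\,\psi^m/J(a,b)$. Since $|u^m-v^m|\leq2|u-v|^m$, H\"older's inequality gives
\[
Y'\leq C(d,m)\,\frac{\vol(B_b\setminus B_a)^{1-m}}{J(a,b)}\,Y^m .
\]
Integrating this inequality proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFLR} D. Azagra, J. Ferrera, F. L\'opez-Mesas, Y. Rangel, \emph{Smooth approximation of Lipschitz functions on Riemannian manifolds}, J. Math. Anal. Appl. 326 (2007); arXiv:math/0602051.

\bibitem{BS} D. Bianchi, A. G. Setti, \emph{Laplacian cut-offs, porous and fast diffusion on manifolds and other applications}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1607.06008.

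\bibitem{CMT} G. Carron, I. Mondello, D. Tewodrose, \emph{Kato meets Bakry-\'Emery}, arXiv:2305.07428.

\bibitem{CC} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{CS} N. Chernyavskaya, L. Shuster, \emph{Estimates for Green's function of the Sturm--Liouville operator}, J. Differential Equations 111 (1994).

\bibitem{Ev} L. C. Evans, \emph{A second order elliptic equation with gradient constraint}, Comm. Partial Differential Equations 4 (1979).

\bibitem{GM} N. Gigli, S. Mosconi, \emph{The abstract Lewy--Stampacchia inequality and applications}, arXiv:1401.4911.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gr} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999).

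\bibitem{Gu} B. G\"uneysu, \emph{Sequences of Laplacian cut-off functions}, J. Geom. Anal. 26 (2016); arXiv:1401.4036.

\bibitem{He} F. He, \emph{On the biharmonic heat equation on complete Riemannian manifolds}, arXiv:2203.14734.

\bibitem{HP} M. A. Herrero, M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985).

\bibitem{Hs} P. Hsu, \emph{Heat semigroup on a complete Riemannian manifold}, Ann. Probab. 17 (1989).

\bibitem{IRV} D. Impera, M. Rimoldi, G. Veronelli, \emph{Higher order distance-like functions and Sobolev spaces}, arXiv:1908.10951.

\bibitem{MV} L. Marini, G. Veronelli, \emph{Some functional properties on Cartan-Hadamard manifolds of very negative curvature}, arXiv:2105.09024.

\bibitem{PRS} S. Pigola, M. Rigoli, A. G. Setti, \emph{Vanishing and Finiteness Results in Geometric Analysis}, Birkh\"auser, 2008.

\bibitem{PS} S. Pigola, A. G. Setti, \emph{The Feller property on Riemannian manifolds}, J. Funct. Anal. 262 (2012); arXiv:1010.1653.

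\bibitem{PV} S. Pigola, G. Veronelli, \emph{$L^p$ Positivity Preserving and a conjecture by M. Braverman, O. Milatovic and M. Shubin}, arXiv:2105.14847.

\bibitem{Qi} Z. Qian, \emph{Estimates for weighted volumes and applications}, Quart. J. Math. Oxford 48 (1997).

\bibitem{SY} R. Schoen, S.-T. Yau, \emph{Lectures on Differential Geometry}, International Press, 1994.

\bibitem{St} K.-T. Sturm, \emph{Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes}, J. Funct. Anal. 275 (2018).

\bibitem{Va} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
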